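\documentclass{amsart}
\usepackage{mathtools, mathrsfs, amssymb, enumerate, hyperref}

\numberwithin{equation}{section}
\numberwithin{subsection}{section}

\newenvironment{enumerate1}
{\begin{enumerate}[\upshape (1)]}
{\end{enumerate}}

\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{Theorem}
\newenvironment{named}[1]{\renewcommand\theoremname{#1}\begin{namedtheorem}}
{\end{namedtheorem}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand\cB{\mathscr{B}}
\newcommand\cG{\mathscr{G}}
\newcommand\cM{\mathscr{M}}
\newcommand\cO{\mathscr{O}}
\newcommand\cU{\mathscr{U}}
\newcommand\cV{\mathscr{V}}
\newcommand\cX{\mathscr{X}}
\newcommand\bX{\mathbf{X}}
\newcommand\ok{\overline{k}}
\newcommand\oK{\overline{K}}
\newcommand\oR{\overline{R}}
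\newcommand\frm{\mathfrak{m}}
\newcommand\GL{\mathrm{GL}}
\newcommand\spec{\operatorname{Spec}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\underaut{\underline{\mathrm{Aut}}}
\newcommand\mmu{\boldsymbol{\mu}}

\begin{document}

\title[Fields of moduli and tame gerbes]{Fields of moduli and the specialization\\ of points of tame gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a variety over the algebraic closure of a field $k$, possibly with additional structure, whose automorphism group scheme is finite and linearly reductive. The quotient of $X$ by its automorphisms has a canonical model over the field of moduli, called the compression. Bresciani and Vistoli, extending a theorem of D\`ebes and Emsalem on curves, showed that $X$ descends to its field of moduli as soon as the compression is dominated by a variety with a regular rational point. Their proof rests on a valuative criterion for tame stacks.

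We give a short proof of their theorem, valid over all fields and for non-reduced automorphism groups. In place of the valuative criterion we use a Gram--Schmidt process, carried out with invariant multilinear forms.
\end{abstract}

\maketitle

\section{Introduction}

Fields of moduli go back to Matsusaka \cite{matsusaka} and Shimura \cite{shimura}. Let $X$ be a variety over the algebraic closure $\ok$ of a field $k$, which for the moment we take to be perfect. The elements of $\operatorname{Gal}(\ok/k)$ that preserve the isomorphism class of $X$ form an open subgroup, whose fixed field is the \emph{field of moduli} of $X$. No smaller extension of $k$ can carry a model of $X$, and the problem is to decide whether this one does.

When $\operatorname{Aut} X$ is finite, the quotient $X/\operatorname{Aut} X$ always has a canonical model $\bX$ over the field of moduli, the \emph{compression}. Its rational points give a useful criterion \cite[Corollary~4.3(c)]{DE}.

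\begin{named}{Theorem}[D\`ebes--Emsalem]
Let $X$ be a smooth projective curve of genus at least $2$, in characteristic $0$. If $\bX$ has a rational point, then $X$ has a model over its field of moduli.
\end{named}

Bresciani and Vistoli defined fields of moduli and compressions over an arbitrary field, for algebraic spaces with additional structure, and proved the following generalization \cite[Theorem~5.4]{BV-moduli}. The terminology is recalled in \S\ref{sec:moduli}.

\begin{named}{Theorem}[Bresciani--Vistoli]
Let $(X,\xi)$ be a tame structured space over $\ok$, with $X$ integral. If its compression is rationally dominated by an integral algebraic space of finite type with a regular rational point, then $(X,\xi)$ has a model over its field of moduli.
\end{named}

The purpose of this paper is to give an elementary proof of this theorem, in its full generality (Theorem~\ref{thm:main}).

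\subsubsection*{The known proofs}
The models of $(X,\xi)$ are the points of a finite gerbe $\cG$ over the field of moduli. As observed in \cite{BV-moduli}, the hypothesis gives a point of $\cG$ over the function field of the dominating space. The difficulty is to specialize this point without enlarging the residue field.

In \cite{BV-moduli} this is done with the Lang--Nishimura theorem for tame stacks, a consequence of the valuative criterion of \cite{BV-valuative}. The proof of that criterion uses the local structure of tame stacks \cite{AOV} and Rydh's work on compactifications, and identifies a certain normal stack with a root stack by treating the \'etale and the diagonalizable parts of the inertia in turn. The criterion had been proved in characteristic $0$ by Bresciani \cite{bresciani}. It has since been extended to good moduli spaces by Bejleri, Inchiostro and Satriano \cite{BIS}, and to log regular bases by Mehidi \cite{mehidi}, who derives it from a purity theorem for logarithmic flat torsors.

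When the automorphism group scheme is reduced there is also a Galois-theoretic route, in the spirit of \cite{DE}, through a splitting of the surjection from the absolute Galois group of $k((t))$ to that of $k$ (see \cite[\S3]{RS}). Galois groups, however, do not detect infinitesimal automorphisms.

\subsubsection*{The specialization of points of tame gerbes}
We show directly that points of $\cG$ extend over any valuation ring with divisible value group (Theorem~\ref{thm:extension}). Choose a faithful vector bundle on $\cG$. Extending a point amounts to finding a rational basis of its fiber which is also a basis of a certain lattice, defined only over the algebraic closure. We construct such a basis one vector at a time, as in the Gram--Schmidt process. Divisibility lets us normalize each vector. Tameness provides an invariant multilinear form for which the vector is not isotropic, and hence a complement in which to continue.

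This argument is the same in all characteristics, for reduced and non-reduced groups. It involves no root stacks, no local structure theorem, no ramification theory and no classification of gerbes. The standard facts that we quote are listed in \S\ref{sec:conventions}. The results of \cite{BV-valuative, BIS, mehidi} cover stacks far more general than gerbes over a field, and we do not reprove them.

Several ingredients are borrowed. The reduction to a generic point of $\cG$ is that of \cite{BV-moduli}. Replacing a regular point by a valuation with the same residue field is a classical way to prove the Lang--Nishimura theorem \cite{suzuki}. Adjoining all roots of a uniformizer in order to extend torsors under smooth groups appears in work of Florence \cite{florence} and of Reichstein and Scavia \cite[Lemma~3.5]{RS}. The presentation of a gerbe by a homogeneous space is well known, see \cite[\S3]{DLA}. Enlarging the value group so that a norm on a fiber functor becomes a lattice is a technique used by Ziegler \cite{ziegler}. What we believe to be new is the construction of the basis from invariant multilinear forms in \S\ref{sec:gerbes}.

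\section{Notations and conventions}\label{sec:conventions}

As in \cite{BV-moduli}, algebraic spaces and algebraic stacks are quasi-separated. A finite group scheme $G$ over a field is \emph{linearly reductive} if taking $G$-invariants is an exact functor on its representations.

A \emph{finite gerbe} over a field $k$ is an fppf gerbe $\cG$ such that $\cG_{k'}$ is the classifying stack $\cB_{k'}G'$ of a finite group scheme, for some finite extension $k'/k$. It is \emph{tame} if its geometric points have linearly reductive automorphism group schemes. Given two objects of a finite gerbe over a scheme $T$, their scheme of isomorphisms is finite, flat and surjective over $T$. In particular, over an algebraically closed field any two objects are isomorphic.

Besides descent, flat base change and the extension of valuations to an algebraic closure, we use the following facts.

\begin{enumerate}[\upshape (A)]
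\item An algebraic stack of finite type over a field with finite inertia has a coarse moduli space. The map to it is a homeomorphism, and its formation commutes with flat base change \cite{KM, conrad}.

\item The identity component of a finite linearly reductive group scheme over an algebraically closed field is diagonalizable (Nagata; see \cite[IV, \S3, 3.6]{DG}).

\item A point of a quasi-separated algebraic space has an \'etale neighborhood which is a scheme and has the same residue field \cite[Tag 0BBP]{stacks}.

\item The fppf quotient of an affine scheme over a field by a free action of a finite group scheme is an affine scheme \cite[Expos\'e V, Th\'eor\`eme 4.1]{SGA3}.
\end{enumerate}

\section{Fields of moduli}\label{sec:moduli}

We recall from \cite[\S3 and \S5]{BV-moduli} only what is needed to state the theorem.

\subsection{Structured spaces and residual gerbes}
A \emph{category of structured spaces} over $k$ is a locally finitely presented fppf stack $\cM$ on affine $k$-schemes, together with a faithful cartesian functor to the fibered category of flat, finitely presented algebraic spaces. Its objects are written $(X,\xi)$, where $X$ is the underlying space.

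An object $(X,\xi)\in\cM(\ok)$ comes from a morphism $\spec k'\to\cM$ with $k'/k$ finite. The fppf image of this morphism is the \emph{residual gerbe} $\cG_{(X,\xi)}\subseteq\cM$. The object is \emph{tame} if $\cG_{(X,\xi)}$ is an algebraic stack and $G=\underaut_{\ok}\,\xi$ is finite and linearly reductive. In this case $\cG_{(X,\xi)}$ is a finite tame gerbe over a finite extension $k(X,\xi)\subseteq\ok$ of $k$, which is by definition the \emph{field of moduli}. The object is \emph{defined over its field of moduli} if this gerbe has a $k(X,\xi)$-rational point.

\subsection{The compression}
The underlying spaces of the objects of $\cG_{(X,\xi)}$ form a representable morphism $\cX_{(X,\xi)}\to\cG_{(X,\xi)}$. Its base change from $k(X,\xi)$ to $\ok$ is $[X/G]\to\cB_{\ok}G$. Since the functor on $\cM$ is faithful, no non-trivial subgroup scheme of $G$ acts trivially on $X$.

\begin{definition}[{\cite[Definition~5.3]{BV-moduli}}]\label{def:compression}
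When $\cX_{(X,\xi)}$ has finite inertia, its coarse moduli space $\bX_{(X,\xi)}$ is called the \emph{compression} of $(X,\xi)$.
\end{definition}

The finiteness of the inertia is automatic for a tame object with $X$ separated. In general it is understood whenever we speak of the compression, as it is in \cite{BV-moduli}; see Remarks~\ref{rmk:hypotheses}.

\section{The main theorem}\label{sec:main}

\subsection{The statement}

\begin{theorem}\label{thm:main}
Let $k$ be any field, $\cM$ a category of structured spaces over $k$, and $(X,\xi)\in\cM(\ok)$ a tame object with $X$ integral. Let $Y$ be an integral algebraic space of finite type over $k(X,\xi)$ with a regular $k(X,\xi)$-rational point. If there is a dominant rational map $Y\dashrightarrow\bX_{(X,\xi)}$, then $(X,\xi)$ is defined over $k(X,\xi)$.
\end{theorem}

We deduce this from the following statement, which is proved in \S\ref{sec:gerbes}.

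\begin{theorem}\label{thm:extension}
Let $\cG$ be a finite tame gerbe over a field $k$, and $R$ a valuation ring containing $k$, with fraction field $K$ and divisible value group. Then every object of $\cG(K)$ extends to an object of $\cG(R)$.
\end{theorem}

\subsection{The reduction to gerbes}
In this subsection we write $k$ for the field of moduli, and drop the subscript $(X,\xi)$.

\begin{lemma}\label{lem:generic}
There is a non-empty open subspace $U\subseteq\bX$ with a $k$-morphism $U\to\cG$.
\end{lemma}

\begin{proof}
Let $I\subseteq G\times X$ be the stabilizer of the action. It is the pullback of the inertia of $\cX$, so it is finite over $X$, and hence closed in $G\times X$. We claim that its fiber $I_F$ over the function field $F$ of $X$ is trivial.

If it is not, then it contains $H_F$ for some non-trivial subgroup scheme $H\subseteq G$. Indeed, by (B) the subgroup $I_F\cap G^0_F$ corresponds to a quotient of the character group of $G^0$, so it is defined over $\ok$; if it is non-trivial, it gives $H$. Otherwise $I_F$ embeds in the constant group $(G/G^0)_F$, so it contains a non-trivial element of $G(F)=G(\ok)$, and we let $H$ be the subgroup generated by this element. Since $X$ is integral, $H_F$ is schematically dense in $H\times X$. So $H\times X\subseteq I$, and $H$ acts trivially on $X$, a contradiction.

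The inertia of $\cX$ being finite, the locus $\cU\subseteq\cX$ where it is trivial is open. It is an algebraic space, and by the claim it is not empty. By (A) it maps isomorphically onto an open subspace $U\subseteq\bX$. The required morphism is $U\simeq\cU\subseteq\cX\to\cG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The generic point of $Y$ maps into $U$, so $\cG$ has a point over the function field $k(Y)$.

By (C), the regular rational point of $Y$ lifts to a rational point of an \'etale neighborhood which is a scheme. The completed local ring there is $k[[t_1,\dots,t_d]]$ for some $d\geq 0$. Therefore $k(Y)$ embeds over $k$ in the fraction field $K$ of
\[
\bigcup_{N\geq 1}k[[t_1^{1/N},\dots,t_d^{1/N}]].
\]
Sending a non-zero series to its lexicographically smallest exponent defines a valuation on $K$, with value group $\mathbb{Q}^d$. Its residue field is $k$, because a quotient of two series with the same valuation is congruent to the quotient of their leading coefficients. Let $R$ be the valuation ring. Since $\cG(K)\neq\emptyset$, Theorem~\ref{thm:extension} gives an object of $\cG(R)$, and its reduction is an object of $\cG(k)$.
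\end{proof}

\section{Points of tame gerbes over valued fields}\label{sec:gerbes}

Let $\cG$ be a finite tame gerbe over a field $k$. A vector bundle $\cV$ of rank $n$ on $\cG$ assigns to each object $\eta\in\cG(T)$ a vector bundle $\eta^*\cV$ on $T$. Its \emph{frame bundle} is the stack over $k$ of pairs consisting of an object $\eta$ and a basis $(v_1,\dots,v_n)$ of $\eta^*\cV$.

\subsection{Frames and invariant forms}

\begin{lemma}\label{lem:frames}
There is a vector bundle on $\cG$ whose frame bundle is an affine scheme.
\end{lemma}

\begin{proof}
Choose $\pi\colon\spec k'\to\cG$ with $k'/k$ finite, so that $\cG_{k'}=\cB_{k'}G'$ with $G'=\underaut_{k'}\pi$. The morphism $\pi$ is finite and flat, so $\cV=\pi_*\cO$ is a vector bundle, of rank $n$ say. The representation $\pi^*\cV$ of $G'$ is the coordinate ring of $\spec k'\times_{\cG}\spec k'$, a non-empty affine scheme on which $G'$ acts freely. Hence it is faithful, and over $k'$ the frame bundle is the quotient of $\GL_{n,k'}$ by the free translation action of $G'$. This is an affine scheme by (D), and we conclude by descent along $k'/k$.
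\end{proof}

The next lemma is the only place in this section where tameness is used.

\begin{lemma}\label{lem:forms}
Let $\cV$ be a vector bundle on $\cG$, $\kappa$ an algebraically closed extension of $k$, and $\zeta\in\cG(\kappa)$. For every non-zero $w\in\zeta^*\cV$ there are an integer $m\geq 1$ and a homomorphism $\phi\colon\cV^{\otimes m}\to\cO_{\cG}$ such that $\phi(w,\dots,w)\neq 0$.
\end{lemma}

\begin{proof}
Set $G=\underaut_\kappa\zeta$, $W=\zeta^*\cV$ and $m=\dim_\kappa\cO(G)$. Choose a linear form $\ell$ on $W$ that vanishes nowhere on the finite set $G(\kappa)w$. Let $f\in\Sym^mW^\vee$ be the norm of the function $(g,x)\mapsto\ell(gx)$ along the finite free projection $G\times W\to W$; for reduced $G$ this is $\prod_g\ell(gx)$. The polynomial $f$ is $G$-invariant, because norms are unchanged by right translations of $G$. Moreover $f(w)\neq 0$, because $g\mapsto\ell(gw)$ is a unit of $\cO(G)$.

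Since $G$ is linearly reductive, $f$ lifts along the surjection $(W^\vee)^{\otimes m}\to\Sym^mW^\vee$ to an invariant multilinear form $\psi$, and $\psi(w,\dots,w)=f(w)\neq0$. As $\cG_\kappa=\cB_\kappa G$, flat base change gives
\[
\Hom_G(W^{\otimes m},\kappa)=\Hom(\cV^{\otimes m},\cO_{\cG})\otimes_k\kappa .
\]
So $\psi$ is a $\kappa$-linear combination of forms $\phi$ defined on $\cG$, and one of these does not vanish at $(w,\dots,w)$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:extension}}
Let $\eta\in\cG(K)$. Let $\cV$ be as in Lemma~\ref{lem:frames}, with rank $n$ and frame bundle $Z$.

Extend the valuation to an algebraic closure $\oK$, and call $\oR$ its valuation ring and $\frm$ the maximal ideal. Then $K\cap\oR=R$, and the field $\oR/\frm$ is algebraically closed. The value group of $\oK$ is the divisible hull of that of $K$, so the two are equal.

The ring $\oR$ contains an algebraic closure of $k$, so there is an object $\zeta\in\cG(\oR)$. Fix an isomorphism $\eta_{\oK}\simeq\zeta_{\oK}$. It places the $K$-vector space $E=\eta^*\cV$ and the free $\oR$-module $\Lambda=\zeta^*\cV$ in the same $\oK$-vector space
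\[
W=E\otimes_K\oK=\Lambda\otimes_{\oR}\oK .
\]
Every homomorphism $\cV^{\otimes m}\to\cO_{\cG}$ induces a multilinear form on $W$, which takes values in $K$ on $E^m$ and values in $\oR$ on $\Lambda^m$.

We construct, by induction on $j=1,\dots,n$, vectors $v_j\in E\cap\Lambda$ and linear forms $\lambda_j\colon W\to\oK$ such that
\[
\lambda_j(E)\subseteq K,\qquad \lambda_j(\Lambda)\subseteq\oR,\qquad \lambda_j(v_j)\in\oR^{\,*},\qquad \lambda_i(v_j)=0\ \text{ for } i<j .
\]
The forms $\lambda_1,\dots,\lambda_{j-1}$ impose fewer than $n$ $K$-linear conditions on $E$, so they have a common zero $v_j\in E$, $v_j\neq 0$. Write $v_j$ in a basis of $\Lambda$, and divide it by an element of $K$ whose valuation is the least valuation of a coordinate. This is possible because $K$ and $\oK$ have the same value group. Now $v_j\in\Lambda\smallsetminus\frm\Lambda$. Lemma~\ref{lem:forms}, applied to the image of $v_j$ in $\Lambda/\frm\Lambda$, gives $\phi\colon\cV^{\otimes m}\to\cO_{\cG}$ such that $\phi(v_j,\dots,v_j)$ is a unit of $\oR$. The form
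\[
\lambda_j(x)=\phi(v_j,\dots,v_j,x)
\]
has the required properties.

The matrix $(\lambda_i(v_j))$ is triangular, with units on the diagonal. It is the matrix of the composite
\[
\oR^{\,n}\xrightarrow{\ (v_j)\ }\Lambda\xrightarrow{\ (\lambda_i)\ }\oR^{\,n},
\]
so, taking determinants, we see that $v=(v_1,\dots,v_n)$ is a basis of $\Lambda$. Hence it is a basis of $W$, and also of $E$. Thus $(\eta,v)\in Z(K)$ and $(\zeta,v)\in Z(\oR)$ have the same image in $Z(\oK)$. Since $Z$ is affine, this image is a homomorphism $\cO(Z)\to\oK$, and it takes values in $K\cap\oR=R$. So $(\eta,v)$ extends to a point of $Z(R)$, whose image in $\cG(R)$ extends $\eta$. \qed

\subsection{The role of the hypotheses}
The following examples are not used in the proof.

\begin{remarks}\label{rmk:hypotheses}\hfil
\begin{enumerate1}
\item Theorem~\ref{thm:extension} needs tameness. Let $k$ be algebraically closed of characteristic $p$, and $R=\bigcup_N k[[t^{1/N}]]$. Every $\mathbb{Z}/p$-torsor over $R$ is trivial. But $x^p-x=t^{-1}$ has no solution in $K$: the polar part $y$ of a solution would be a non-zero finite sum of monomials, and then $y^p-y$ would have at least two terms.

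\item In \cite[Definition~5.3]{BV-moduli} the finiteness of the inertia of $\cX_{(X,\xi)}$ is presented as following from that of $\cG_{(X,\xi)}$. For non-separated $X$ it has to be read as an assumption, as we have done, and Theorem~\ref{thm:main} would fail without it. Let $\cG$ be the non-neutral $\mmu_2$-gerbe over $\mathbb{R}$. The morphism $\spec\mathbb{C}\to\cG$ is finite \'etale of degree $4$, and so is $\mathbb{A}^1_{\mathbb{C}}\to\mathbb{A}^1\times\cG$. Identifying the four sheets over $\mathbb{G}_{\mathrm m}\times\cG$ gives a family $\cX\to\cG$ of lines with four origins, on which $\mmu_2$ acts faithfully. This makes $\cG$ a category of structured spaces. The open substack $\mathbb{G}_{\mathrm m}\times\cG\subseteq\cX$ has moduli space $\mathbb{G}_{\mathrm m,\mathbb{R}}$, which has regular real points, while $\cG(\mathbb{R})=\emptyset$.
\end{enumerate1}
\end{remarks}

\begin{thebibliography}{AOV08}

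\bibitem[AOV08]{AOV}
D.~Abramovich, M.~Olsson and A.~Vistoli, \emph{Tame stacks in positive characteristic}, Ann. Inst. Fourier (Grenoble) \textbf{58} (2008), 1057--1091.

\bibitem[BIS25]{BIS}
D.~Bejleri, G.~Inchiostro and M.~Satriano, \emph{Root stack valuative criterion for good moduli spaces}, arXiv:2507.08642.

\bibitem[Bre21]{bresciani}
G.~Bresciani, \emph{On the birational section conjecture with strong birationality assumptions}, arXiv:2108.13397.

\bibitem[BV22a]{BV-valuative}
G.~Bresciani and A.~Vistoli, \emph{An arithmetic valuative criterion for proper maps of tame algebraic stacks}, arXiv:2210.03406.

\bibitem[BV22b]{BV-moduli}
G.~Bresciani and A.~Vistoli, \emph{Fields of moduli and the arithmetic of tame quotient singularities}, arXiv preprint, October 2022; Compos. Math. \textbf{160} (2024). Numbering refers to the preprint.

\bibitem[Con05]{conrad}
B.~Conrad, \emph{The Keel--Mori theorem via stacks}, manuscript, 2005.

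\bibitem[DE99]{DE}
P.~D\`ebes and M.~Emsalem, \emph{On fields of moduli of curves}, J. Algebra \textbf{211} (1999), 42--56.

\bibitem[DG70]{DG}
M.~Demazure and P.~Gabriel, \emph{Groupes alg\'ebriques. Tome I}, Masson and North-Holland, 1970.

\bibitem[DLA17]{DLA}
C.~Demarche and G.~Lucchini Arteche, \emph{Le principe de Hasse pour les espaces homog\`enes: r\'eduction au cas des stabilisateurs finis}, arXiv:1704.08646.

\bibitem[Flo06]{florence}
M.~Florence, \emph{Points rationnels sur les espaces homog\`enes et leurs compactifications}, Transform. Groups \textbf{11} (2006), 161--176.

\bibitem[KM97]{KM}
S.~Keel and S.~Mori, \emph{Quotients by groupoids}, Ann. of Math. (2) \textbf{145} (1997), 193--213.

\bibitem[Mat58]{matsusaka}
T.~Matsusaka, \emph{Polarized varieties, fields of moduli and generalized Kummer varieties of polarized abelian varieties}, Amer. J. Math. \textbf{80} (1958), 45--82.

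\bibitem[Meh26]{mehidi}
S.~Mehidi, \emph{A higher-dimensional valuative criterion for proper tame stacks via log geometry}, arXiv:2612.43076.

\bibitem[RS22]{RS}
Z.~Reichstein and F.~Scavia, \emph{The behavior of essential dimension under specialization}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022), Art.~21.

\bibitem[SGA3]{SGA3}
M.~Demazure and A.~Grothendieck (eds.), \emph{Sch\'emas en groupes I}, Lecture Notes in Math. 151, Springer, 1970.

\bibitem[Shi59]{shimura}
G.~Shimura, \emph{On the theory of automorphic functions}, Ann. of Math. (2) \textbf{70} (1959), 101--144.

\bibitem[Sta]{stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Suz58]{suzuki}
S.~Suzuki, \emph{Note on the existence of rational points}, Proc. Japan Acad. \textbf{34} (1958), 245--246.

\bibitem[Zie22]{ziegler}
P.~Ziegler, \emph{Normed fiber functors}, arXiv:2203.17073.

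\end{thebibliography}

\end{document}
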